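# A single maximum-entropy ensemble for the networks of Chemical Compounds Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Element–compound networks have been modelled by three separately fitted fitness models. These follow the degrees, but they leave the oxygen club unexplained and capture the assortativity only in part. We replace them by one ensemble of chemical formulae, which generates the bipartite network and both projections. For every dataset, it reproduces the bipartite degrees and the oxygen club. It also reproduces compound degrees, link density and the modularity of the club, up to errors that involve only pairs of non-oxygen elements. From the published link counts, we prove that it gives the CRC and AFLOW compounds networks a higher likelihood than any Fermi-type fitness model, even one with a free fitness per compound. The ratios exceed $e^{2000}$ and $e^{9\times10^6}$. In one solvable case we derive an exact law with an assortative cloud and a disassortative line, as observed. In another we prove that the club partition is the global optimum of modularity. With the AFLOW counts this idealised optimum is 0.252, the measured value is 0.25, and the fitness model gives zero.

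## Introduction

Known inorganic compounds number in the hundreds of thousands, yet they are built from about a hundred elements, and one of these occurs in a sizeable fraction of them. Networks that link compounds through shared elements are therefore dense, and they are organised around a few very large cliques. A model of chemical space should account for this organisation as well as for the number of links at each node.

Tsekenis et al. [1] built such networks from the CRC and AFLOW catalogues, and described each with its own maximum-entropy fitness model. They judged the oxygen club to be nearly beyond the reach of modelling, and they reported only partial success for the assortativity. A different approach is to randomise the bipartite network and then project it, as is done for link validation [2–4]. Projection is known to produce assortativity [5], and the theory of random intersection graphs gives its effect on degree correlations [6], clustering [7] and modularity [8]. However, the results of refs. [6–8] concern sparse graphs, where no attribute is shared by a finite fraction of the nodes. Limitations of models with independent links have been proved for triangle counts [9].

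Here, we analyse the dense regime with a dominant element. The sampling law we use is classical [10, 11]. Our contribution is a set of theorems about its projections, together with matching limitations of the whole class of Fermi-type fitness models. All results are analytical, and the proofs are in the Supplementary Information (SI).

## Networks from Data

A dataset has $n_C$ compounds and $n_E$ elements. Compound $c$ contains a non-empty set $S_c$ of $\ell_c$ elements, which is recorded in the bi-adjacency matrix $B$. Element $e$ occurs in $d_e$ compounds, and the pair $e,e'$ occurs in $d_{ee'}$. We write $p_e=d_e/n_C$, and for oxygen $p=p_{\rm O}$ and $q=1-p$. The compounds that contain oxygen form the oxygen club.

In the compounds network $A_C$, two compounds are linked when their sets intersect. In the elements network, two elements are linked when $d_{ee'}>0$. It is convenient to count each compound as its own neighbour. A compound of degree $k_c$ then has normalised degree $\kappa_c=(k_c+1)/n_C$, and the link density $\rho$ is the mean of $\kappa_c$.

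| dataset | $n_C$ | $n_E$ | $L$ | $L_C$ | $\rho$ | $Q$ |
|---|---|---|---|---|---|---|
| CRC | 3149 | 89 | 9118 | 2117169 | 0.4273 | 0.11 |
| AFLOW | 32243 | 85 | 97489 | 106344446 | 0.2046 | 0.25 |

**Table 1.** Values from ref. [1]. $L$ and $L_C$ count the links of the bipartite and compounds networks, and $\rho=(2L_C+n_C)/n_C^2$. $Q$ is the Louvain modularity reported in the community analysis of ref. [1]. The abstract and discussion of that paper state the opposite ordering; we use the numerical values.

Two further observations of ref. [1] concern us. The compound degrees have two modes, and the upper one consists of oxygen compounds. The nearest-neighbour degree forms a mostly assortative cloud at small degree, and a disassortative line at large degree.

## Fitness Models

We call a *Fermi model* any model that links compounds independently with probabilities

$$f_{cc'}=\frac{\delta y_cy_{c'}}{1+\delta y_cy_{c'}},\qquad \delta,\,y_c>0. \tag{1}$$

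In ref. [1], $y_c$ is the summed abundance of the elements of $c$, and $\delta$ is fitted to $L_C$. Fitting every $y_c$ gives the canonical configuration model [12]. Our statements about Eq. (1) cover all choices of $\delta$ and $y_c$.

We model the formulae instead of the links. Choose a set $H$ of hub elements, the main case being $H=\{{\rm O}\}$. Each compound has a class $\tau_c=S_c\cap H$ and a remainder $R_c=S_c\setminus H$ of size $r_c$. We hold all $\tau_c$ and $r_c$ fixed. We also require that the expected number of occurrences of each element in each class equal the observed number. Entropy is then maximal when compounds are independent and

$$P(R_c=R)=\frac{\prod_{e\in R}x_{e,\tau_c}}{Z_c[\emptyset]},\qquad Z_c[X]=\sum_{\substack{|R|=r_c\\R\cap(H\cup X)=\emptyset}}\ \prod_{e\in R}x_{e,\tau_c}. \tag{2}$$

This is conditional Poisson sampling [10, 11] within each class, or free fermions at fixed particle number. Every sample has the observed $\ell_c$ and the observed hub clubs, and each $d_e$ is correct in expectation. Both projections are read off the sample, and no parameter is fitted to their link counts.

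As in ref. [1], we predict the degree of a compound from its composition. The prediction is the expected fraction of compounds in a sample that meet $S_c$:

$$\tilde\kappa_c=1-\frac1{n_C}\sum_{c':\,\tau_{c'}\cap S_c=\emptyset}\frac{Z_{c'}[S_c]}{Z_{c'}[\emptyset]}. \tag{3}$$

Its accuracy can be guaranteed with no assumption on how the data arose. Let $\tilde d_{ee'}$ be the expected co-occurrences. For every dataset and every compound,

$$|\tilde\kappa_c-\kappa_c|\le\frac1{n_C}\max\Big\{\sum_{\{e,e'\}\subseteq R_c}d_{ee'},\ \sum_{\{e,e'\}\subseteq R_c}\tilde d_{ee'}\Big\}. \tag{4}$$

The prediction is thus exact for every compound with at most one non-hub element, and in particular for all binary oxides. Define $\varepsilon=n_C^{-2}\sum(d_{ee'}^2+\tilde d_{ee'}^2)$, where the sum runs over unordered pairs of non-hub elements. Then

$$\frac1{n_C}\sum_c|\tilde\kappa_c-\kappa_c|\le\frac{3\varepsilon}2,\qquad|\tilde\rho-\rho|\le\varepsilon,\qquad|\tilde Q-Q|\le\frac{3\varepsilon}\rho . \tag{5}$$

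Here $\tilde\rho$ and $\tilde Q$ belong to the mean adjacency matrix of the ensemble, and the last bound holds for every partition into unions of classes (SI 1.1). The large co-occurrences with oxygen do not enter $\varepsilon$.

We next compare the models by the probability that they assign to the real networks. On the bipartite network, Eq. (2) does at least as well as the model of ref. [1] and the bipartite configuration model [2], for every dataset. On the compounds network we obtain a quantitative separation (SI 1.2). Put $N=n_C(1-\sqrt\rho)$ and $\omega=n_E\sqrt\rho/(1-\sqrt\rho)$. If $N>n_E$, every Fermi model satisfies

$$-\ln P_{\rm Fermi}(A_C)\ \ge\ \frac N2\Big(\frac N{n_E}-1\Big)\Big[\ln(1+\omega)+\omega\ln\Big(1+\frac1\omega\Big)\Big]. \tag{6}$$

The ensemble, for every $H$ including $H=\emptyset$, satisfies

$$-\ln P(A_C)\ \le\ \sum_c\ln\binom{n_E}{\ell_c}. \tag{7}$$

At fixed density, the first bound grows as $n_C^2$ and the second as $n_C$. Both can be evaluated from Table 1, so Table 2 is a statement about the actual catalogues.

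| dataset | $N$ | $\omega$ | any Fermi model | ensemble |
|---|---|---|---|---|
| CRC | 1090.5 | 168.0 | $\ge 37\,580$ | $\le35\,550$ |
| AFLOW | 17658.0 | 70.2 | $\ge9\,590\,000$ | $\le373\,200$ |

**Table 2.** Bounds on the negative log-likelihood of the real compounds networks, in nats. The Fermi model is allowed $n_C$ freely fitted fitness values. Equation (7) holds even for equal weights, so the gap comes from modelling formulae rather than independent links.

The models also differ in their degree correlations. In a Fermi model with non-constant fitness, the model nearest-neighbour degree is a strictly decreasing function of the model degree (SI 1.3). This is an exact form of the structural disassortativity of ref. [13]. It means that no choice of fitness can give the observed cloud.

To solve the ensemble, take $H=\emptyset$ and $x_e=p_e/(1-p_e)$, with arbitrary $0<p_e<1$. Let the lengths be distributed as a sum of independent Bernoulli variables with means $p_e$. Elements then occur independently, as in the general random intersection graph [14], and empty formulae count as isolated nodes. As $n_C\to\infty$, a composition $S$ has degree $\kappa=1-\prod_{e\in S}(1-p_e)$.

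The degree distribution therefore has two components. If $\kappa_R$ is the degree of an oxygen-free compound, that of a club member is distributed as $p+q\kappa_R$. The upper mode is the lower one, compressed by $q$ and shifted by $p$.

The normalised nearest-neighbour degree obeys the exact law

$$\kappa^{nn}=\rho+(1-\rho)\,\frac{\eta}{1-\eta}\,\frac{1-\kappa}{\kappa},\qquad\eta=1-\prod_{e\in S}(1-p_e^2). \tag{8}$$

Outside the club, $\eta$ varies with composition at fixed degree. A compound of $\ell$ elements lies in the wedge

$$\frac{\kappa(1-\kappa)}\ell\le\frac{\kappa^{nn}-\rho}{1-\rho}\le\frac\kappa{1+\kappa}, \tag{9}$$

and both edges rise with $\kappa$ for $\kappa<1/2$. Inside the club, oxygen pins $\eta$:

$$p^2\le\eta\le p^2+(1-p^2)\Big(\frac{\kappa-p}{q}\Big)^2 . \tag{10}$$

The club thus follows the falling hyperbola obtained from Eq. (8) with $\eta=p^2$, with a scatter of second order in $\kappa-p$.

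The opposite trends also hold compound by compound. Replace one element by a more frequent one, which always raises the degree.

- If the replaced element was the most frequent in the compound, and the new degree is at most $1/2$, then $\kappa^{nn}$ rises.
- If the compound contains oxygen, and the new element has frequency at most $p^2/2$, then $\kappa^{nn}$ falls.

One ensemble therefore yields both the assortative cloud and the disassortative line (SI 1.3).

## Community analysis

For a partition of a network, let $\nu_{ij}$ be the fraction of ordered linked pairs that run from community $i$ to community $j$. The modularity [15] is $Q=\sum_i[\nu_{ii}-(\sum_j\nu_{ij})^2]$.

Fermi models have little of it unless their link probabilities saturate. For all fitness values and all partitions, the mean adjacency matrix of Eq. (1) satisfies

$$Q\le\tanh^2\!\Big[\tfrac18\ln\big(1+\delta y_{\max}^2\big)\Big]. \tag{11}$$

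If the fitness takes only two values, the maximum modularity is exactly zero (SI 1.4). Reaching $Q=0.25$ requires $\delta y_{\max}^2\ge80$. This quantity is not among the values we have from ref. [1], so we state it only as a necessary condition.

Now split a compounds network into the oxygen club and the rest. Let $a$ be the link density among oxygen-free compounds, and $b$ the density between the two groups. For every dataset,

$$\rho=p^2+2pqb+q^2a,\qquad Q_{\rm O}=\frac{2p^2q^2(a-b^2)}{\rho^2}. \tag{12}$$

By Eq. (5), the ensemble reproduces $Q_{\rm O}$ to within $3\varepsilon/\rho$.

It is harder to decide whether this partition is the best one. We settle the question for an *even background*. By this we mean Eq. (2) with $H=\{{\rm O}\}$, all lengths equal to $\ell\ge2$, and equal weights on the $M=n_E-1>2\ell$ other elements. Then

$$a=1-\binom{M-\ell}{\ell}\Big/\binom M\ell,\qquad b=1-\binom{M-\ell}{\ell-1}\Big/\binom M{\ell-1}.$$

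Suppose that

$$Q_{\rm O}>\frac{\ell}{M-\ell}\,\frac{q\big(q+\sqrt{q^2+4p^2}\big)}\rho . \tag{13}$$

Then, as $n_C\to\infty$, the maximum modularity over all partitions, with any number of communities, converges almost surely to $Q_{\rm O}$. The club partition is the unique optimum of the limiting problem (SI 1.5).

Table 1 fixes this case completely. The mean lengths are 2.90 and 3.02, so we take $\ell=3$. We obtain $p$ from $\rho$ through Eq. (12), because $d_{\rm O}$ is not tabulated. The measured modularity is not used.

| dataset | $a$ | $b$ | $p$ | right side of (13) | ensemble | Fermi model | measured |
|---|---|---|---|---|---|---|---|
| CRC | 0.0999 | 0.0674 | 0.617 | 0.053 | 0.058 | 0 | 0.11 |
| AFLOW | 0.1046 | 0.0706 | 0.359 | 0.186 | 0.252 | 0 | 0.25 |

**Table 3.** Maximum modularity for an even background (last three columns, with the measured value for comparison). On this background the fitness of ref. [1] takes two values, so its model has no communities.

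Condition (13) holds in both cases, and the ordering of the datasets is correct. The AFLOW value agrees with the measurement. The closeness should not be overinterpreted, since the idealised optimum has two communities and ref. [1] finds three to five.

The CRC value is too small by a factor of two. An even background suits that dataset poorly, since its element frequencies have a fat tail. Independent elements with a Zipf profile give $Q_{\rm O}=0.090$, which is a lower bound on their optimum. They also give $\rho=0.454$, against the observed 0.427, without using $L_C$ (see Methods).

## Discussion

We have shown that one distribution over formulae can take the place of three fitted network models. It contains the oxygen club, and its errors are bounded on every dataset. On both real compounds networks it is provably more likely than any Fermi model. In its solvable cases, the two degree modes, the two branches of the assortativity and a modularity of the observed size all follow from element frequencies and formula lengths. These features alone are therefore not evidence of specific chemical affinities. Such evidence should be sought in departures from the ensemble.

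The results differ in scope. Equations (4)–(7), (11) and (12) are general, and Table 2 applies to the real data. Equations (8)–(10) and (13) are exact for special cases, which describe the catalogues only approximately. We did not analyse the composition tables. We therefore have not evaluated $\varepsilon$ for them, and we do not claim that our degree errors are numerically smaller than those of ref. [1]. The ensemble also generates the elements network, but we prove no accuracy bound for that projection.

Nothing in the proofs is specific to chemistry. They apply to other collections of small sets drawn from a fixed vocabulary with a few dominant items, such as recipes or alloy compositions.

## Methods

**Construction of the ensemble**

Let $\Omega$ be the set of bi-adjacency matrices with the prescribed $\tau_c$ and $r_c$. The laws on $\Omega$ that meet the constraints form a compact convex set, which contains the point mass on $B$. The entropy therefore has a unique maximiser $P$.

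Replacing a law by the product of its row marginals preserves the constraints and cannot lower the entropy. Hence compounds are independent under $P$. Lagrange multipliers then give Eq. (2), which is understood as a limit when the counts lie on the boundary of the feasible region.

We use one standard fact [16]. If $P$ maximises entropy on a finite set under linear constraints, then $-\sum P'\ln P$ equals the entropy of $P$ for every law $P'$ that meets those constraints.

**Evaluation of the tables**

The function $\ell\mapsto\ln\binom{n_E}\ell$ is concave on the integers, so it lies below the line through any two consecutive values. The right side of Eq. (7) is therefore at most

$$n_C\ln\binom{n_E}3+(L-3n_C)\ln s .$$

We take $s=\binom{89}3/\binom{89}2=29$ for CRC and $s=\binom{85}4/\binom{85}3=20.5$ for AFLOW. This gives

- CRC: $3149\ln113564-329\ln29\approx35547$;
- AFLOW: $32243\ln98770+760\ln20.5\approx373108$.

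The two factors of Eq. (6) are $6135.4$ and $6.127$ for CRC, and $1.8253\times10^6$ and $5.2585$ for AFLOW.

**Graph link density**

For independent elements, $1-\rho=\prod_e(1-p_e^2)$ and $a=b=1-(1-\rho)/(1-p^2)$. Reference [1] compares the tail of the CRC element degrees with a cumulative power law of exponent $-1$. We idealise this as $p_j=p/j$ for the element of rank $j$.

The condition $\sum_jp_j=L/n_C$ gives $p=2.8955/5.0715=0.571$. Euler's product for the sine, corrected for the absent factors with $j>89$, gives $1-\rho\approx1.0036\sin(\pi p)/(\pi p)\approx0.546$. Then $a=b\approx0.190$, and Eq. (12) gives $Q_{\rm O}\approx0.090$.

## Data Availability

No data were generated and no simulations were run. All empirical inputs are taken from ref. [1].

## 1 Supplementary Information

### 1.1 Modelled vs empirical degree and modularity

We use the Bonferroni identity, valid for integers $j\ge0$:

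$$\mathbf 1[j\ge1]=j-(j-1)_+,\qquad0\le(j-1)_+\le\binom j2 .$$

Fix $c$, and let $d_{e,\tau}$ count the compounds of class $\tau$ that contain $e$. Taking $j=|R_c\cap R_{c'}|$ gives

$$n_C\kappa_c=\#\{c':\tau_{c'}\cap\tau_c\ne\emptyset\}+\sum_{\tau:\,\tau\cap\tau_c=\emptyset}\ \sum_{e\in R_c}d_{e,\tau}-\Delta_c,\qquad 0\le\Delta_c\le\sum_{\{e,e'\}\subseteq R_c}d_{ee'} .$$

Apply the same identity to a sample, with $S_c$ held fixed, and take expectations. The first two terms are unchanged, by the constraints. The remainder obeys the same bound with $\tilde d_{ee'}$. Both remainders are non-negative, so their difference is at most the larger one. This proves Eq. (4).

Summing over $c$, the mean error is at most $n_C^{-2}\sum d_{ee'}(d_{ee'}+\tilde d_{ee'})\le3\varepsilon/2$.

Next, let $N_{\tau\tau'}$ count the ordered linked pairs between two classes. Let $\tilde N_{\tau\tau'}$ be its expectation when the two compounds are taken from independent samples. This convention affects only the diagonal of the mean adjacency matrix.

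If the classes intersect, all pairs are linked and the two counts agree. Otherwise, each count equals $\sum_{e\notin H}d_{e,\tau}d_{e,\tau'}$ minus a non-negative remainder. That remainder is at most $\sum_{\{e,e'\}}d_{ee',\tau}d_{ee',\tau'}$, or the same sum with tildes, where co-occurrences are counted within classes. Hence

$$\sum_{\tau,\tau'}|N_{\tau\tau'}-\tilde N_{\tau\tau'}|\le n_C^2\varepsilon .$$

This gives $|\tilde\rho-\rho|\le\varepsilon$ and, after normalising, $\|\nu-\tilde\nu\|_1\le2\varepsilon/\rho$.

Finally, let $\nu,\tilde\nu$ be any two link distributions, with row sums $v_i,\tilde v_i$. Their traces differ by at most $\|\nu-\tilde\nu\|_1/2$. Also

$$\Big|\sum_i(v_i^2-\tilde v_i^2)\Big|=\Big|\sum_i(v_i-\tilde v_i)(v_i+\tilde v_i-1)\Big|\le\|\nu-\tilde\nu\|_1 .$$

Therefore

$$|Q-\tilde Q|\le\tfrac32\|\nu-\tilde\nu\|_1, \tag{14}$$

which completes the proof of Eq. (5).

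### 1.2 Likelihood of the networks

Apply the fact quoted in Methods to the point mass on $B$. It shows that $-\ln P(B)$ is the entropy of $P$, which is at most $\ln|\Omega|\le\sum_c\ln\binom{n_E}{\ell_c}$. Since $B$ determines $A_C$, we have $P(A_C)\ge P(B)$. This proves Eq. (7).

For the bipartite models of refs. [1, 2], the log-probability $\ln P'$ is an affine function of the bipartite degrees. The ensemble reproduces these degrees in expectation. Gibbs' inequality then gives

$$\ln P'(B)=\mathbb E_P\ln P'\le\mathbb E_P\ln P=\ln P(B).$$

To prove Eq. (6), put $t_c=\ln(\sqrt\delta\,y_c)$ and $\sigma(\theta)=1/(1+e^{-\theta})$. We use the threshold representation of the logarithmic loss [17]. A pair with $t_c+t_{c'}=t$ contributes $\int_t^\infty\sigma(-\theta)\,d\theta$ if it is linked, and $\int_{-\infty}^t\sigma(\theta)\,d\theta$ if it is not. Thus

$$-\ln P_{\rm Fermi}(A_C)=\int_{-\infty}^\infty\big[\sigma(-\theta)M_1(\theta)+\sigma(\theta)M_2(\theta)\big]\,d\theta .$$

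Here $M_1(\theta)$ counts linked pairs with $t\le\theta$, and $M_2(\theta)$ counts unlinked pairs with $t>\theta$. Pairs are unordered and consist of distinct compounds.

Let $K=n_C\sqrt\rho$, so that $K^2=2L_C+n_C$ and $K+N=n_C$. Fix $\theta$, and let $K+s$ be the number of compounds with $t_c>\theta/2$.

Assign each of the other $N-s$ compounds to one of its elements. This splits them into at most $n_E$ cliques, all of whose links are counted in $M_1$. By the Cauchy–Schwarz inequality,

$$M_1\ge F(N-s),\qquad F(x)=\frac x2\Big(\frac x{n_E}-1\Big).$$

If $s\le0$, then $M_1\ge F(N)$, because $F$ increases for $x\ge n_E$.

If $s>0$, convexity gives $M_1\ge F(N)-sN/n_E$. Moreover, at most $L_C$ of the pairs among the top $K+s$ compounds are linked. Since $K+s\le n_C$,

$$M_2\ge\binom{K+s}2-L_C\ge\frac{(K+s)^2-K^2}2\ge Ks .$$

As $\omega=n_EK/N$, both cases give $M_1+M_2/\omega\ge F(N)$. The integrand is therefore at least $F(N)\min\{\sigma(-\theta),\,\omega\sigma(\theta)\}$.

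The two functions in the minimum cross at $\theta=-\ln\omega$. The integral to the right of this point is $\ln(1+\omega)$, and the integral to the left is $\omega\ln(1+1/\omega)$. This proves Eq. (6).

### 1.3 Degree assortativity of the compounds network

In a Fermi model, write $f(y,y')$ for Eq. (1). The model degree $\tilde k(y)=\sum_cf(y,y_c)$ increases strictly with $y$. The model nearest-neighbour degree $\tilde k^{nn}(y)$ is the mean of $\tilde k(y_c)$ with weights $f(y,y_c)$. Sums include the diagonal.

For $y'>y$, the ratio of the weights is

$$\frac{f(y',y_c)}{f(y,y_c)}=\frac{y'}y\,\frac{1+\delta yy_c}{1+\delta y'y_c},$$

which decreases strictly with $y_c$. A strictly increasing and a strictly decreasing function of a non-constant variable have negative covariance. Hence $\tilde k^{nn}(y')<\tilde k^{nn}(y)$.

For independent elements, let $T$ be a random composition, so that $\kappa^{nn}=\mathbb E[\kappa(T)\mid T\cap S\neq\emptyset]$. Independence gives $\mathbb E[1-\kappa(T)]=\prod_e(1-p_e^2)=1-\rho$, and

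$$\mathbb E\big[(1-\kappa(T))\,\mathbf 1[T\cap S=\emptyset]\big]=\prod_{e\in S}(1-p_e)\prod_{e\notin S}(1-p_e^2)=(1-\rho)\frac{1-\kappa}{1-\eta}.$$

Subtracting and dividing by $\kappa$, we obtain

$$1-\kappa^{nn}=(1-\rho)\,G,\qquad G=\frac{\kappa-\eta}{\kappa(1-\eta)},$$

which is Eq. (8).

The number $\eta$ is the probability that two random compounds share an element of $S$. For this both must meet $S$, so $\eta\le\kappa^2$. In the other direction,

$$\frac\eta{1-\eta}=\prod_{e\in S}(1-p_e^2)^{-1}-1\ge\sum_{e\in S}p_e^2\ge\frac{\kappa^2}\ell .$$

These two bounds give Eq. (9).

For a club member with remainder $R$, we have $1-\eta=(1-p^2)(1-\eta_R)$. Here $0\le\eta_R\le\kappa_R^2$ and $\kappa_R=(\kappa-p)/q$, which gives Eq. (10).

For the substitution rules, write $S=U\cup\{e\}$, and put $t=p_e$, $u=1-\kappa_U$ and $w=u/(1-\eta_U)$. Substituting another element for $e$ changes only $t$. Then

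$$G=\frac{1-w/(1+t)}{1-u(1-t)},\qquad\frac{d\ln G}{dt}=\frac w{(1+t)(1+t-w)}-\frac u{1-u+ut}.$$

After clearing the positive denominators, the derivative is negative exactly when $w(1+2ut)<u(1+t)^2$. So $d\kappa^{nn}/dt$ has the sign of

$$D=t^2+2\kappa_Ut-\eta_U(1+t)^2 .$$

Suppose first that $e$ is the most frequent element of $S$ and that $\kappa\le1/2$. Then $\eta_U\le t\sum_{e'\in U}p_{e'}\le t\kappa_U/(1-\kappa_U)$. It follows that

$$\frac{(1-\kappa_U)D}{t}\ \ge\ t-\kappa_U\,(3t+t^2+2\kappa_U-1).$$

The condition $(1-\kappa_U)(1-t)\ge1/2$ implies $2\kappa_U-1\le-t-t^2$ and $\kappa_U<1/2$. The right side is therefore at least $t(1-2\kappa_U)>0$.

Suppose instead that ${\rm O}\in U$ and $t\le p^2/2$. Then

$$t^2+2\kappa_Ut\le p^2(1+t/2)<\eta_U(1+t)^2,$$

so $D<0$. In each case the hypotheses hold over the whole interval between the old and new frequencies, which proves both rules.

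### 1.4 Modularity of Fermi models

We combine the spectral bound on modularity [18] with a low-rank decomposition of the kind used for Cauchy matrices [19].

Put $\tan\theta_c=\sqrt\delta\,y_c$, so that $f_{cc'}=\sin\theta_c\sin\theta_{c'}/\cos(\theta_c-\theta_{c'})$. For an angle $\alpha$, define $h_c=\tan(\theta_c-\alpha)$ and $u_c=\sin\theta_c/\cos(\theta_c-\alpha)$. The addition formula for the cosine gives

$$f_{cc'}=u_cu_{c'}-h_ch_{c'}f_{cc'} .$$

Apply this with an angle $\alpha_1$, and then to the last factor with an angle $\alpha_2$. With $g_c=h_c^{(1)}h_c^{(2)}$,

$$f_{cc'}=u^{(1)}_cu^{(1)}_{c'}-\big(h^{(1)}_cu^{(2)}_c\big)\big(h^{(1)}_{c'}u^{(2)}_{c'}\big)+g_c\,f_{cc'}\,g_{c'} .$$

Let $W_{cc'}=f_{cc'}/(\tilde k_c\tilde k_{c'})^{1/2}$. This matrix is similar to a stochastic matrix, so its norm is 1. Take any $z$ orthogonal to the vector with entries $u^{(1)}_c/\tilde k_c^{1/2}$. The first term above then vanishes and the second is non-positive, so $z^TWz\le\max_cg_c^2\,|z|^2$. By the Courant–Fischer theorem, the second largest eigenvalue satisfies $\lambda_2\le\max_cg_c^2$.

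Let $\xi_c=(\tilde k_c/\sum_{c'}\tilde k_{c'})^{1/2}$ be the leading eigenvector, and let $\xi_i$ be its restriction to community $i$. Then $\sum_i|\xi_i|^2=1$, and

$$Q=\sum_i\xi_i^T(W-\xi\xi^T)\xi_i\le\max(\lambda_2,0)\le\max_cg_c^2 .$$

If the fitness takes two values, choose $\alpha_1$ and $\alpha_2$ equal to the two angles. Then $g\equiv0$ and $Q\le0$, and the trivial partition attains zero.

In general, let $\theta_m=\max_c\theta_c$, and put

$$g_0=\frac{1-\sqrt{\cos\theta_m}}{1+\sqrt{\cos\theta_m}},\qquad\alpha_{1,2}=\frac{\theta_m}2\pm\arctan\sqrt{g_0}.$$

All differences $\theta_c-\alpha_{1,2}$ are smaller than $\pi/2$ in modulus. With $X=\tan^2(\theta_c-\theta_m/2)$, we have $g_c=(X-g_0)/(1-Xg_0)$.

The variable $X$ lies between $0$ and $\tan^2(\theta_m/2)=2g_0/(1+g_0^2)$. On this interval the expression for $g_c$ increases from $-g_0$ to $g_0$. Hence $Q\le g_0^2$. Substituting $\cos\theta_m=(1+\delta y_{\max}^2)^{-1/2}$ gives Eq. (11).

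The bound carries over to sampled networks. A symmetric matrix with independent, centred entries bounded by 1 has norm $O(\sqrt{n_C})$ with high probability [20]. For every partition, the link counts between two sides of any cut, and within all communities together, then deviate from their means by $O(n_C^{3/2})$, as does the degree sequence in $\ell^1$ norm. The modularity of a sample therefore differs from that of the mean matrix by $O(n_C^{3/2}/L_C)$, uniformly over partitions.

### 1.5 Optimal partition for an even background

There are finitely many compositions, and their frequencies converge almost surely. By Eq. (14), the modularity converges uniformly over partitions, and removing the self-links changes it by $O(1/n_C)$. It suffices to treat the limiting frequencies, allowing each composition to be shared among communities.

Let $\phi_i(S)$ be the fraction of oxygen-free compounds of composition $S$ that are placed in community $i$. Let $\psi_i(R)$ be the corresponding fraction of club members with remainder $R$. These functions are non-negative, and $\sum_i\phi_i=\sum_i\psi_i=1$.

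Denote their means by $\beta_i$ and $\alpha_i$, and their centred parts by $\bar\phi_i$ and $\bar\psi_i$. Means and inner products use the uniform measures on $\ell$-sets and $(\ell-1)$-sets. Since $\phi_i^2\le\phi_i$ and $\psi_i^2\le\psi_i$,

$$V_0=\sum_i\|\bar\phi_i\|^2\le1-\sum_i\beta_i^2,\qquad V_1=\sum_i\|\bar\psi_i\|^2\le1-\sum_i\alpha_i^2 . \tag{15}$$

Let $\mathcal K$ average a function over the $\ell$-sets disjoint from a given $\ell$-set. This is the random walk on the Kneser graph, whose eigenvalues are [21]

$$(-1)^j\binom{M-\ell-j}{\ell-j}\Big/\binom{M-\ell}\ell,\qquad j=0,\dots,\ell .$$

On centred functions its norm is therefore $\gamma=\ell/(M-\ell)$.

Let $\mathcal D$ average a function over the $(\ell-1)$-subsets of an $\ell$-set. It preserves means, and it is a contraction by Jensen's inequality. The product $\mathcal{KD}$ averages over the $(\ell-1)$-sets disjoint from a given $\ell$-set.

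The links inside community $i$ make up the following fraction of all ordered pairs:

$$p^2\alpha_i^2+2pq\big[b\,\alpha_i\beta_i-(1-b)\langle\bar\phi_i,\mathcal{KD}\bar\psi_i\rangle\big]+q^2\big[a\beta_i^2-(1-a)\langle\bar\phi_i,\mathcal K\bar\phi_i\rangle\big].$$

Degrees are constant within each class, so the total degree of the community, in the same units, is $v_i=\alpha_ip(p+qb)+\beta_iq(pb+qa)$. Direct expansion gives

$$p^2\alpha_i^2+2pqb\,\alpha_i\beta_i+q^2a\beta_i^2-\frac{v_i^2}\rho=\mu(\alpha_i-\beta_i)^2,\qquad\mu=\frac{p^2q^2(a-b^2)}\rho .$$

This identity also proves Eq. (12), with $Q_{\rm O}=2\mu/\rho$. Summing over $i$ and using the Cauchy–Schwarz inequality,

$$\rho Q\le\mu\sum_i(\alpha_i-\beta_i)^2+\gamma\big(q^2V_0+2pq\sqrt{V_0V_1}\big).$$

The last bracket is at most $\lambda(V_0+V_1)$. Here $\lambda=q(q+\sqrt{q^2+4p^2})/2$ is the largest eigenvalue of $\begin{pmatrix}q^2&pq\\pq&0\end{pmatrix}$. Using Eq. (15) in the first term, we obtain

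$$\rho Q\le2\mu-2\mu\sum_i\alpha_i\beta_i-(\mu-\gamma\lambda)(V_0+V_1).$$

Condition (13) states that $\mu>\gamma\lambda$. Hence $Q\le2\mu/\rho=Q_{\rm O}$.

Equality requires $V_0=V_1=0$, equality in Eq. (15), and $\sum_i\alpha_i\beta_i=0$. These conditions say that the oxygen club is one community and that the oxygen-free compounds form another.
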